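# Almost Euclidean Contractions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study functions $f:[0,1]^d\to[0,1]^d$ that contract a metric obtained by multiplying the Euclidean length element by a given weight $w(x)\in[1,1+\delta]$. When $\delta=0$, an approximate fixed point can be found in polynomial time. We show that this fails for every $\delta>0$. A randomized algorithm with oracle access to both $f$ and $w$ needs $2^d-1$ queries, even though all parameters have $O(d^3+d\log(1/\delta))$ bits. In each fixed dimension it needs $\Omega((L/\log L)^d)$ queries at $L$ bits of precision, whereas $O(L)$ queries suffice when $\delta=0$. When $f$ and $w$ are given explicitly, the problem is UEOPL-hard.

All of our results hold for every $\ell_p$-norm with $2\le p\le\infty$. In particular, they apply to maps all of whose iterates are $(1+\delta)$-Lipschitz.

## 1 Introduction

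Banach's theorem states that a contraction of a complete metric space has a unique fixed point. If the contraction factor is $1-\gamma$, then iterating the map approximates this point in roughly $1/\gamma$ steps, which is exponential in the number of bits of $\gamma$. This paper asks for which metrics one can do better.

We consider metrics that are almost norms. Fix a norm and a continuous weight $w:[0,1]^d\to[1,1+\delta]$. Give a curve the length $\int w(x)\|dx\|$, and let the distance between two points be the infimum of the lengths of the curves that join them. This *conformal* metric is within a factor $1+\delta$ of the norm at every scale. A smooth map contracts it when
$$w(f(x))\,\|Df(x)\|\le(1-\gamma)\,w(x)\qquad\text{for all }x.$$
Local inequalities of this kind are the standard way of proving convergence in nonlinear control [LS98]. The maps that satisfy ours are also uniformly Lipschitzian in the sense of Goebel and Kirk [GK73], since all of their iterates are $(1+\delta)$-Lipschitz.

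**Contractions in a norm.** Euclidean contractions have long been solvable by the ellipsoid method [HKS99]. Chen, Li and Yannakakis [CLY24] showed that polynomially many queries suffice in the $\ell_\infty$-norm. Haslebacher et al. [HLSW25] gave a bound of $O(d^2(\log(1/\varepsilon)+\log(1/\gamma)))$ queries for every $\ell_p$-norm.

Polynomial-time algorithms have since been found for even $p$ [DFZ26], for $p=\infty$ [Ope26, Fea26], for $p=1$ [CD26, FK26], and for every other fixed $p$ [FK26]. All of these results concern a metric that is exactly a norm.

**Contractions in a metric.** Daskalakis and Papadimitriou [DP11] placed the contraction problem in CLS. Daskalakis, Tzamos and Zampetakis [DTZ18] showed that it is CLS-complete when an arbitrary metric is part of the input. Their metric is built from the potential of a local search problem and is far from any norm. Moreover, their hard instances need not be contractions, because violations count as solutions.

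Fearnley et al. [FGMS20] introduced the subclass UEOPL to capture problems with unique solutions. They showed that it contains piecewise linear $\ell_p$-contraction, and asked whether contraction is hard for it. The algorithms above rule this out for $\ell_p$-norms, unless all of UEOPL can be solved in polynomial time. They leave open how far the metric must be from a norm before the problem becomes hard.

**Our contribution.** We show that an arbitrarily small distance is enough. The following hold for every $p\in[2,\infty]$ and every $\delta\in(0,1]$.

1. Finding an approximate fixed point of a conformal contraction requires $2^d-1$ randomized queries at polynomially many bits of precision.
2. For fixed $d$ and $\delta$, it requires $\Omega((L/\log L)^d)$ randomized queries at $L$ bits of precision.
3. The explicit version of the problem is UEOPL-hard. It is hard under cryptographic assumptions even when the input is promised to be a contraction.

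The algorithm is given the weight in all three results. The reductions run in time polynomial in $\log(1/\delta)$, so $\delta$ may be exponentially small. Some gap between $\delta$ and $\gamma$ is needed, because the map is nonexpansive in the norm itself when $\delta\le\gamma$.

We do not show that the problem lies in UEOPL, and we do not treat $p<2$. Our results do not concern maps that are exact contractions for some other norm.

**Techniques.** Known lower bounds for Lipschitz maps embed a long path in the cube [HPV89, HY17]. Two nearby points on either side of the boundary of that path eventually move far apart, so some iterate has a large Lipschitz constant. Replacing $f$ by $(1-\eta)\,\mathrm{id}+\eta f$ does not help, since it only slows this separation down.

We instead embed a *recursive* traversal of a verifiable line. The recursion is a relative of Bennett's pebbling strategy [Ben89], which has been used in reductions from such lines in [AKV04, BPR15, HY17]. Hiding the direction of an outer search until an inner search has finished goes back to the Tarski lower bound of Etessami et al. [EPRY20]. See [BFHS26] for a reduction from UEOPL in that setting.

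We run the levels of the recursion on separated time scales, as in singular perturbation theory [DS13]. Our weight is a potential of the type used by Caristi [Car76]. The new point is that these ingredients can be arranged so that the total expansion along an orbit is as small as we like, and is paid for by a weight that is easy to evaluate.

## 2 ConformalContraction and Verifiable Lines: Problem Definitions

Throughout, $\|\cdot\|$ is the $\ell_p$-norm for some fixed $p\in[2,\infty]$.

**Definition 1 (ConformalContraction).** Given $\delta\in(0,1]$, constants $\gamma,\varepsilon\in(0,1)$, and functions $f:[0,1]^d\to[0,1]^d$ and $w:[0,1]^d\to[1,1+\delta]$, find one of the following.

- **(C1)** A point $y$ with $\|f(y)-y\|\le\varepsilon$. [Approximate fixed point]
- **(CV1)** Points $y,y'$ with $\|y-y'\|\le\varepsilon$ and
$$w(f(y))\,\|f(y)-f(y')\|>(1-\gamma)\,w(y)\,\|y-y'\|.$$ [Contraction violation]

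In the query model, a query at a real point $y$ returns $f(y)$ and $w(y)$ exactly. In the explicit model, $f$ and $w$ are polynomial-time procedures on rational points. An instance is *violation-free* if it has no solution of type (CV1).

**Observation 2.** *In a violation-free instance, $f^n$ is $(1+\delta)(1-\gamma)^n$-Lipschitz for every $n$, and $f$ has a unique fixed point. If $w$ is continuous, then $f$ is a $(1-\gamma)$-contraction for the conformal metric.*

*Proof.* Suppose that $\|y-y'\|\le\varepsilon/2$. Induction on $n$ gives
$$w(f^n(y))\,\|f^n(y)-f^n(y')\|\le(1-\gamma)^nw(y)\,\|y-y'\|,$$
and this bound keeps the two orbits within distance $\varepsilon$. Subdividing a segment extends the Lipschitz bound to all pairs. So some iterate is a contraction for the norm, which gives the unique fixed point. Subdividing a curve gives the last claim. ∎

Our instances will be built from the following object.

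**Definition 3 (Verifiable line).** A line of length $T$ is a sequence $c_0,\dots,c_T$ of integers in $\{1,\dots,M\}$. The value $c_0$ is known, and the others are accessed through two oracles.

- $\mathrm{Ver}(c,i)$ reports whether $c=c_i$.
- $\mathrm{Next}(c_i,i)$ returns $c_{i+1}$, for $i<T$.

Sections 4 and 5 prove the following theorem, from which all of our results follow.

**Theorem 4.** *Let $d\ge1$, $m\ge2$, $M\ge2$ and $\delta\in(0,1]$. There is an $\varepsilon_0>0$ with*
$$\log(1/\varepsilon_0)=O\big(d^2m\log M+d\log(1/\delta)\big)$$
*such that every line of length $T=m^d$ defines functions $f$ and $w$ with the following properties.*

1. *The weight $w$ is continuous, and the instance is violation-free for all $\gamma,\varepsilon\le\varepsilon_0$.*
2. *The pair $(f(y),w(y))$ can be evaluated with at most $dm$ calls to $\mathrm{Ver}$ and one call to $\mathrm{Next}$. The argument of $\mathrm{Next}$ is $(c_0,0)$ or a pair that $\mathrm{Ver}$ has accepted. On rational inputs, the evaluation takes time polynomial in $d$, $m$, $\log M$, and the lengths of $\delta$ and $y$.*
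3. *If $\|f(y)-y\|\le\varepsilon_0$, then the evaluation at $y$ calls $\mathrm{Next}(c_{T-1},T-1)$ and so obtains $c_T$.*

## 3 Technical Overview

We describe the construction for $m=2$.

**The recursion.** To advance $2^k$ steps along the line, we advance $2^{k-1}$ steps, store the result in coordinate $k$, and then advance $2^{k-1}$ steps from the stored value. Both halves reuse coordinates $1,\dots,k-1$.

Coordinate $k$ has a target that encodes the midpoint. Far from the target, the lower coordinates work on the first half, and coordinate $k$ waits for them to reveal where it should go. Near the target, the verifier recognizes the stored value, and the lower coordinates switch to the second half.

The verifier only confirms a value that the first half would have produced anyway. So points just inside and just outside the verifier's range go to the same place. This is what a path embedding lacks.

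**Expansion is transient.** The map is not nonexpansive. However, every term of its Jacobian that can cause expansion is non-zero only while some coordinate is moving at a definite speed. We give coordinate $k$ the rate $\theta^{3k}$ and the spatial scale $\theta^{2(d-k)}$, where $\theta$ is tiny.

- If the motion of a lower coordinate affects a higher one, then the scales amplify the effect by $\theta^{-2}$ per level. The rates reduce it by $\theta^3$ per level, which leaves a factor $\theta$.
- If the motion of a higher coordinate affects a lower one, then the lower one's own contraction absorbs the effect to first order. The remainder is reduced by $\theta^4$ per level by the scales and amplified by $\theta^{-3}$ per level by the rates, which again leaves a factor $\theta$.

So the expansion in one step is at most a multiple of $\theta$ times the distance moved, where distance is measured before rescaling.

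**The weight.** We define a progress function that increases by at least the distance moved. Its range is exponential, but it does not depend on $\theta$. We let $w$ fall from $1+\delta$ towards $1$ as progress is made, and only then choose $\theta$. For small enough $\theta$, the fall in $w$ outweighs the expansion.

For general $m$, coordinate $k$ stores $m-1$ intermediate values as successive digits.

## 4 Turning a Line into a Map

Fix a line of length $T=m^d$. We first set
$$N=dm,\qquad Z=100M,\qquad H=Z^m,$$
$$Y_0=0,\qquad C_k=1+HY_{k-1},\qquad Y_k=mC_k,\qquad Y=Y_d.$$
Note that $Y\le(2mH)^d$. The remaining parameters are
$$\kappa=\frac{\delta}{2Y},\qquad K=3N^3H^4,\qquad\theta=\frac{\kappa}{2K},\qquad B=4N^2H\theta^{-2d},$$
$$\mu_0=\frac{\theta^{3d}}{H^2},\qquad\eta=\frac{\kappa\mu_0}{4B^2},\qquad\gamma_0=\frac{\kappa\eta\mu_0}{4},\qquad\varepsilon_0=\frac{\gamma_0}{20B}.$$
This $\varepsilon_0$ satisfies the bound in Theorem 4. We also have $\eta\le1/(NH)$ and $\eta B\le1$.

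### 4.1 Tasks

The recursion is a binary tree. An internal node is a *task* $v=(k,j,i)$. It has a *coordinate* $k(v)=k\in\{1,\dots,d\}$, a *stage* $j\in\{1,\dots,m-1\}$, and a *start* $i$. The nodes $(0,1,i)$ are leaves. The root is $(d,1,0)$.

Writing $\ell=m^{k-1}$, the children of $v$ are
$$v0=(k-1,1,i),\qquad v1=\begin{cases}(k,\,j+1,\,i+\ell)&\text{if }j<m-1,\\(k-1,\,1,\,i+\ell)&\text{if }j=m-1.\end{cases}$$
The *secret* of $v$ is $c(v)=c_{i+\ell}$. The *chain* of a node $v$ is the sequence $v,v1,v11,\dots$. Adding up the increments in the start shows two things.

- The chain of $v0$ ends at a leaf with start $i+\ell-1$.
- The chain of the root ends at a leaf with start $T-1$.

**Targets.** Task $v$ has the unit $h_v=Z^{-j}$ and the target
$$z_v=z_v^-+20\,c(v)\,h_v.$$
Here $z_v^-$ is $0$ if $j=1$, and is the target of the parent of $v$ otherwise. We set
$$I_v=\begin{cases}[z_v-h_v,\,z_v+h_v]&\text{if }j<m-1,\\\{z_v\}&\text{if }j=m-1.\end{cases}$$
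If $j<m-1$, then $|z_{v1}-z_v|\le h_v/5$, and so $I_{v1}\subseteq I_v$. All of these intervals lie in $[0,1]$.

For $x\in[0,1]^d$, let $t_v(x)$ be the signed distance from $x_k$ to the nearest point of $I_v$, so that $x_k+t_v(x)\in I_v$. Let
$$r_v(x)=|x_k-z_v|/h_v.$$
We have $(r_v-1)h_v\le|t_v|\le1$ and $h_v\ge1/H$. We omit the argument $x$ when it is clear.

### 4.2 The vector field and the progress function

Write $\langle t\rangle=\min(1,\max(0,t))$. For a leaf we set $D=E=1$. For a task $v$ we define
$$\begin{aligned}
D_v&=\langle3-r_v\rangle D_{v1},&E_v&=\langle4-r_v\rangle E_{v1},\\
g_{v1}&=\langle5-r_v\rangle^2,&b_{v1}&=\langle6-r_v\rangle,\\
g_{v0}&=\langle r_v-7\rangle^2,&b_{v0}&=\langle r_v-6\rangle,\\
s_v&=\max(\langle9-r_v\rangle,D_{v0}),&q_v&=\max(\langle10-r_v\rangle,E_{v0}).
\end{aligned}$$

The left column drives the map. The value $D_v$ says whether $v$ is done, the *gates* $g_{v0}$ and $g_{v1}$ decide which child runs, and $s_v$ is the speed of $v$.

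The right column is used for the weight. Each function on the right equals one wherever its partner on the left is positive:
$$D_v>0\Rightarrow E_v=1,\qquad g_u>0\Rightarrow b_u=1,\qquad s_v>0\Rightarrow q_v=1.\tag{1}$$

**The vector field.** Let $G_v$ be the product of the gates $g_u$ over the non-root nodes $u$ on the route from the root to $v$, including $v$. We define
$$a_v=\theta^{3k(v)}h_vG_vs_v,\qquad V(x)=\sum_va_vt_v\,e_{k(v)},\qquad\mu(x)=\sum_va_v|t_v|.$$
We write $x^+=x+\eta V(x)$.

**The progress function.** We set $P_v=0$ at the leaves. For a task with coordinate $k$ we set
$$P_v=C_k\,q_v\,(1-|t_v|)+b_{v0}P_{v0}+b_{v1}P_{v1}.$$
At most one of $b_{v0}$ and $b_{v1}$ is positive. So induction gives
$$0\le P_v\le(m-j)C_k+Y_{k-1}\le Y_k.$$
We write $P$ and $D$ for the values at the root.

**The instance.** For $y\in[0,1]^d$, let $x_k=\min(1,\theta^{-2(d-k)}y_k)$. We define
$$f(y)_k=\theta^{2(d-k)}x_k^+,\qquad w(y)=1+\delta\left(1-\frac{P(x)}{Y}\right).$$
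Both functions are continuous and piecewise polynomial.

### 4.3 Evaluating the map

The *path* of $x$ starts at the root. From a task $v$ it moves to $v1$ if $r_v<6$, and to $v0$ otherwise. It contains at most $N$ tasks. The child that is not chosen has $g=b=0$, so only the tasks on the path contribute to $V$, $\mu$ and $P$.

**Lemma 5.** *Part 2 of Theorem 4 holds.*

*Proof.* We walk down the path. On arriving at $v=(k,j,i)$ we know $c_i$ and $z_v^-$.

Let $c$ be an integer nearest to $(x_k-z_v^-)/(20h_v)$. If $1\le c\le M$, we call $\mathrm{Ver}(c,i+m^{k-1})$. If this call accepts, then we know $c(v)$, and hence $z_v$ and $r_v$. Otherwise $r_v\ge10$.

In either case we know the value of every ramp in $r_v$, and we know which child comes next. If it is $v1$, then $r_v<6$, so we have verified $c(v)$ and can continue. When we reach a leaf with start $i$, we call $\mathrm{Next}(c_i,i)$.

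We now compute the functions of Section 4.2 from the bottom up. The values $D_{v1}$ and $E_{v1}$ matter only if $r_v<4$, and the values $D_{v0}$ and $E_{v0}$ matter only if $r_v>8$. In both cases the child is on the path.

It remains to find $t_v$ when $r_v\ge10$. This is needed only if $E_{v0}>0$. In that case the rest of the path is the chain of $v0$, and so the call to $\mathrm{Next}$ has returned $c(v)$.

All of the resulting expressions have degree $O(N)$ in $x$, so their values have polynomial length. ∎

## 5 The Map is a Conformal Contraction

### 5.1 Progress pays for motion

We begin by showing that a step moves every task on the path towards its interval.

**Lemma 6.** *Let $v$ be a task on the path of $x$ with coordinate $k$, and let $\Delta=|x_k^+-x_k|$. Then $x_k^+\in[0,1]$, and*
$$\eta a_v|t_v(x)|\le\Delta\le1/H,\qquad|t_v(x^+)|=\max(0,|t_v(x)|-\Delta).$$
*In particular, $\max(r_v,1)$ does not increase.*

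*Proof.* Let $u$ be the last task on the path with coordinate $k$. Every task $v$ on the path with this coordinate has $I_u\subseteq I_v$. So $|t_v|\le|t_u|$, and $t_v$ is zero or has the sign of $t_u$.

Hence there is no cancellation in $V_k$, and
$$\Delta=\eta\sum_{v\,:\,k(v)=k}a_v|t_v|\le\eta N|t_u|\le|t_u|/H.$$
So $x_k$ moves towards $I_u$ without passing it, which gives all of the claims. ∎

**Lemma 7.** *For every $x$, we have $P(x^+)\ge P(x)+\eta\mu(x)$.*

*Proof.* Let $\mu_v$ be the part of $\mu(x)$ that comes from the subtree of $v$. We prove that
$$P_v(x^+)-P_v(x)\ge\eta\mu_v$$
for every node $v$ on the path of $x$, working upwards from the leaf. The claim is trivial at the leaf. For a task $v$, let $\Delta_v=|t_v(x)|-|t_v(x^+)|$. Lemma 6 gives $\Delta_v\ge\eta a_v|t_v|$.

We first show that $q_v$ does not decrease. If $r_v\le9$, then $q_v=1$ before and after the step. Otherwise $v0$ is on the path. If $E_{v0}(x)>0$, then the whole chain of $v0$ is on the path, and so no factor of $E_{v0}$ decreases. The term $\langle10-r_v\rangle$ does not decrease either. Hence the first term of $P_v$ increases by at least $C_kq_v(x)\Delta_v$.

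We now consider two cases.

- **Case 1: $r_v<6$.** The term $b_{v0}P_{v0}$ is zero at $x$, so it cannot decrease. The factor $b_{v1}$ does not decrease. By induction, the term $b_{v1}P_{v1}$ therefore increases by at least $b_{v1}(x)\,\eta\mu_{v1}$. This equals $\eta\mu_{v1}$ by (1).

- **Case 2: $r_v\ge6$.** The term $b_{v1}P_{v1}$ is zero at $x$. By induction and (1), the term $b_{v0}P_{v0}$ increases by at least
$$\eta\mu_{v0}-\big(b_{v0}(x)-b_{v0}(x^+)\big)Y_{k-1}.$$
By Lemma 6, the value $r_v$ falls by $\Delta_v/h_v\le1$. So $b_{v0}$ can change only if $r_v(x)<8$, and then $q_v(x)=1$. The loss is therefore at most $q_v(x)\,HY_{k-1}\Delta_v$.

Since $C_k=1+HY_{k-1}$, in both cases $P_v$ increases by at least $q_v(x)\Delta_v+\eta(\mu_{v0}+\mu_{v1})$. By (1), we have $q_v(x)\Delta_v\ge\eta a_v|t_v|$, which completes the induction. ∎

Because $w\le2$, Lemma 7 gives
$$w(f(y))\le w(y)-2\kappa\eta\mu(x)\le\big(1-\kappa\eta\mu(x)\big)\,w(y).\tag{2}$$

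### 5.2 Running tasks

We say that a task $u$ is *running* if $s_u=1$ and $r_u>2$. A running task has $|t_u|\ge h_u$, and so
$$\theta^{3k(u)}G_u\le H^2a_u|t_u|\le H^2\mu.\tag{3}$$

**Lemma 8.** *If $v$ is on the path and $D_v<1$, then there is a running task $u$ on the path, at or below $v$, with $G_u=G_v$.*

*Proof.* Leaves have $D=1$, so $v$ is a task. We use induction on its height.

- If $r_v\le2$, then $g_{v1}=1$ and $D_{v1}=D_v<1$, so we continue with $v1$.
- If $2<r_v\le8$, or if $r_v>8$ and $D_{v0}=1$, then $v$ itself is running.
- If $r_v>8$ and $D_{v0}<1$, then $g_{v0}=1$, so we continue with $v0$. ∎

**Corollary 9.** *If $D(x)<1$, then $\mu(x)\ge\mu_0$ and $\|f(y)-y\|>\varepsilon_0$. Hence Part 3 of Theorem 4 holds.*

*Proof.* Lemma 8 gives a running task $u$ with $G_u=1$, and (3) gives $a_u|t_u|\ge\mu_0$. Let $k=k(u)$. By Lemma 6, we have $|x_k^+-x_k|\ge\eta\mu_0$.

The point $\theta^{2(d-k)}x_k$ is the projection of $y_k$ onto an interval that contains $f(y)_k$. So
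$$|f(y)_k-y_k|\ge\theta^{2d}\eta\mu_0>\varepsilon_0.$$

An $\varepsilon_0$-approximate fixed point therefore has $D=1$. Its path is then the chain of the root, which ends at the leaf with start $T-1$. ∎

### 5.3 Motion bounds expansion

Let $\mathcal B=\prod_k[0,\theta^{2(d-k)}]$. On this box, the Jacobian of $f$ is $I+\eta J$, where
$$J_{kl}=\theta^{2(l-k)}\,\frac{\partial V_k}{\partial x_l}.$$

We call an interior point $x$ *generic* if no $r_v$ lies in $\{0,1,\dots,10\}$ and every $s_v$ and $q_v$ is differentiable at $x$. Almost every point is generic.

**Lemma 10.** *At a generic point, $\|I+\eta J\|\le1+\kappa\eta\mu/2+\eta^2B^2$.*

*Proof.* If $G_v=0$ or $t_v=0$, then the term $a_vt_v$ vanishes near $x$. So we only consider the at most $N$ tasks with $G_v>0$ and $t_v\ne0$. Fix such a task $v$, with coordinate $k$. The product rule gives three kinds of contributions to row $k$ of $J$.

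**(a) Differentiating $t_v$.** This contributes $-a_v$ to $J_{kk}$.

**(b) Differentiating $s_v$.** This contributes nothing unless $r_v>8$, in which case $G_{v0}=G_v$. The gradient of $s_v$ is the gradient of one of the two functions that attain the maximum in its definition.

- Suppose that it is the gradient of $\langle9-r_v\rangle$, and that it is non-zero. Then $D_{v0}<1$, and we get a diagonal entry of size at most $\theta^{3k}G_v$. Lemma 8, applied to $v0$, gives a running task $u$ with $k(u)<k$ and $G_u=G_v$. By (3), the entry has size at most $\theta^3H^2\mu$.

- Suppose that it is the gradient of $D_{v0}$, and that it is non-zero. Then every task in the chain of $v0$ has $r<3$. We get one entry for each task $u$ in this chain with $2<r_u<3$. Such a task is running, and it has $G_u=G_v$ and $l=k(u)<k$. The entry lies in column $l$, and its size is at most
$$\theta^{-2(k-l)}\cdot\theta^{3k}G_vH=\theta^{k-l}H\cdot\theta^{3l}G_u\le\theta H^3\mu.$$

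In total, there are at most $N^2$ contributions of this kind, each of size at most $\theta H^3\mu$.

**(c) Differentiating $G_v$.** We get one contribution for each proper ancestor $u$ of $v$ whose gate $g$ in the direction of $v$ lies strictly between $0$ and $1$. Then $r_u\in(4,5)\cup(7,8)$, so $u$ is running. Let $l=k(u)$. We have
$$|\partial g/\partial x_l|=2\sqrt g/h_u\qquad\text{and}\qquad G_v\le gG_u.$$

- Suppose that $l=k$. Then $r_u\in(4,5)$. This forces $r_{u1}>10$, so the path leaves coordinate $k$ after $u1$, and hence $v=u1$. We have $h_v=h_u/Z$ and $|t_v|\le6h_u$. So we get a diagonal entry of size at most
$$\theta^{3k}\cdot\frac{h_u}{Z}\cdot G_u\cdot6h_u\cdot\frac2{h_u}=\frac{12a_u}{Z}\le\frac{a_u}2.$$
This cancels at most half of the contribution of $u$ in (a).

- Suppose that $l>k$. The entry in column $l$ has size at most $a_v\beta$, where $\beta=2H\theta^{2(l-k)}/\sqrt g$. By (3),
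$$a_v\beta^2\le4H^2\theta^{4(l-k)}\theta^{3k}G_u=4H^2\theta^{l-k}\cdot\theta^{3l}G_u\le4\theta H^4\mu.\tag{4}$$

**Adding up.** For a vector $\xi$, we bound each contribution of the last type by
$$a_v\beta\,|\xi_k||\xi_l|\le\frac{a_v}{2N}\,\xi_k^2+\frac N2\,a_v\beta^2\,\xi_l^2.$$
A task has at most $N$ ancestors. So the first terms are absorbed by the remaining halves of the contributions in (a). There are at most $N^2$ second terms, and (4) bounds each of them. We obtain
$$\xi^{\mathsf T}J\xi\le\big(N^2H^3+2N^3H^4\big)\,\theta\mu\,\|\xi\|_2^2\le K\theta\mu\,\|\xi\|_2^2.$$
The same estimate, applied within a single row with $|\xi_k|=|\xi_l|=1$, gives
$$J_{kk}+\sum_{l\ne k}|J_{kl}|\le K\theta\mu\qquad\text{for every }k.$$

The absolute values of all of the contributions sum to at most $N+N^2H\theta^{-2d}+2N^2H\le B$. Recall that $K\theta=\kappa/2$ and $\eta B\le1$. So the first inequality proves the lemma for $p=2$, and the second proves it for $p=\infty$. The Riesz–Thorin theorem gives it for every $p$ in between. ∎

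### 5.4 Putting the bounds together

**Lemma 11.** *For almost every $y\in\mathcal B$, we have $w(f(y))\,\|Df(y)\|\le(1-\gamma_0)\,w(y)$.*

*Proof.* Let $x$ be generic. If $D(x)<1$, then $\mu\ge\mu_0$ by Corollary 9. Combining (2) with Lemma 10 gives
$$\frac{w(f(y))}{w(y)}\,\|Df(y)\|\le1-\frac{\kappa\eta\mu}2+\eta^2B^2\le1-\frac{\kappa\eta\mu_0}4=1-\gamma_0.$$

If $D(x)=1$, then every task in the chain of the root has $r_v<2$. So near $x$ these tasks have $G_v=s_v=1$, and all other tasks have $G_v=0$. Hence $J$ is diagonal.

Each coordinate has a task of stage $m-1$ in this chain, and that task has $t_v\ne0$. So the diagonal entries lie in $[-N,-\mu_0]$, and $\|Df(y)\|\le1-\eta\mu_0\le1-\gamma_0$. Finally, $w(f(y))\le w(y)$ by (2). ∎

*Proof of Theorem 4.* Parts 2 and 3 are Lemma 5 and Corollary 9, so it remains to prove Part 1. Both $f$ and $w$ factor through the coordinatewise projection onto $\mathcal B$, which is nonexpansive. We may therefore assume that $y,y'\in\mathcal B$.

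By Lemma 11, the map $f$ is $2$-Lipschitz. Near a generic point, $P$ is a sum of at most $N$ terms. Each term is a constant $C_k\le Y$, times $q_v(1-|t_v|)$, times at most $N$ factors $b_u$. So the gradient of $P$ has $\ell_1$-norm at most $NY(2NH+1)$, and $w$ is $B$-Lipschitz. It follows that $R(y)=w(y)/w(f(y))$ is $5B$-Lipschitz.

Suppose that $\|y-y'\|\le\varepsilon_0$. At almost every point of $\mathcal B$ within distance $\varepsilon_0$ of $y$, Lemma 11 gives
$$\|Df\|\le(1-\gamma_0)R(y)+5B\varepsilon_0.$$
These points form a convex set, so the same number is a Lipschitz constant for $f$ on that set. Therefore
$$w(f(y))\,\|f(y)-f(y')\|\le\big((1-\gamma_0)w(y)+10B\varepsilon_0\big)\|y-y'\|\le\left(1-\frac{\gamma_0}2\right)w(y)\,\|y-y'\|.$$
Since $\gamma_0/2\ge\varepsilon_0$, there is no violation for any $\gamma,\varepsilon\le\varepsilon_0$. ∎

## 6 The Lower Bounds

### 6.1 Query complexity

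**Theorem 12.** *There is an absolute constant $C$ such that the following holds. Let $d\ge1$, $m\ge2$ and $\delta\in(0,1]$. Let $\gamma=\varepsilon=2^{-L}$, where*
$$L\ge C\big(d^3m\log m+d\log(1/\delta)\big).$$
*Every randomized algorithm that solves violation-free ConformalContraction instances with probability at least $1/2$ makes at least $m^d-1$ queries in the worst case.*

*Proof.* Let $T=m^d$ and $M=16NT$. Set $c_0=1$, and choose $c_1,\dots,c_T$ independently and uniformly from $\{1,\dots,M\}$. Since $\log M=O(d\log m)$, Theorem 4 gives a violation-free instance with the stated parameters.

Suppose that the algorithm makes at most $T-2$ queries. We answer them using Lemma 5, and we perform one more evaluation at its output. This makes at most $NT$ calls to $\mathrm{Ver}$ and at most $T-1$ calls to $\mathrm{Next}$.

Call an index $i$ *revealed* if $i=0$ or if $\mathrm{Next}(c_{i-1},i-1)$ has been called. Call a query to $\mathrm{Ver}$ *lucky* if it accepts at an index that is not revealed.

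Until the first lucky query, each unrevealed $c_i$ is uniform on at least $M-NT$ values. So a lucky query occurs with probability at most $NT/(M-NT)=1/15$.

If none occurs, then $\mathrm{Next}$ is only called at revealed indices. Each call reveals at most the next index, so $T-1$ calls cannot include a call at index $T-1$. By Part 3 of Theorem 4, the output is not a solution. Hence the algorithm succeeds with probability at most $1/15$. ∎

Taking $m=2$ gives our first result. Taking $m=\Theta(L/\log L)$, with $d$ and $\delta$ fixed, gives our second. By Observation 2, both bounds also hold for the problem of finding an approximate fixed point of a map all of whose iterates are $(1+\delta)$-Lipschitz.

### 6.2 UEOPL-hardness

We reduce from UniqueForwardEOPL+1, which is UEOPL-complete [FGMS20]. An instance consists of circuits $S:\{0,1\}^n\to\{0,1\}^n$ and $Q:\{0,1\}^n\to\{0,\dots,2^d-1\}$, with $S(0^n)\ne0^n$ and $Q(0^n)=0$. A *vertex* is a string $c$ with $S(c)\ne c$. There are two types of solution.

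- **(U1)** A vertex $c$ such that $S(c)$ is not a vertex, or $Q(S(c))\ne Q(c)+1$.
- **(UV1)** Two distinct vertices $c,c'$ with $Q(c)=Q(c')$.

**Theorem 13.** *ConformalContraction is UEOPL-hard for every rational $\delta\in(0,1]$. The reduction runs in time polynomial in the size of the instance and the length of $\delta$.*

*Proof.* Identify the strings with the integers $1,\dots,2^n$, and let $c_0$ be $0^n$. Take $m=2$, $M=2^n+3N+4$ and $\gamma=\varepsilon=\varepsilon_0$.

We define $f$ and $w$ by the procedure of Lemma 5, with the following oracles.

- $\mathrm{Ver}(c,i)$ accepts if $c$ is a vertex and $Q(c)=i$.
- $\mathrm{Next}(c,i)$ returns $S(c)$.

These oracles do not describe a line of length $T=2^d$, but the procedure still runs in polynomial time. We clip its outputs to $[0,1]^d$ and $[1,1+\delta]$.

Given a solution of type (C1), we run the procedure at $y$. Given a solution of type (CV1), we run it at $y$, $y'$ and $f(y)$. Let $U$ consist of $c_0$ and every integer that is passed to or returned by an oracle as a value $c$. Then $|U|\le3N+4<M$.

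We claim that $U$ contains a solution of type (U1) or (UV1). Such a solution can then be found in polynomial time.

Suppose that it does not. Then $U$ contains at most one vertex with each value of $Q$. We build a line of length $T$ as follows. If $U$ contains a vertex $c$ with $Q(c)=i$, we set $c_i=c$. Otherwise, we let $c_i$ be any integer in $\{1,\dots,M\}\setminus U$.

Every answer of $\mathrm{Ver}$ in our runs agrees with this line. Every call to $\mathrm{Next}$ was made at a vertex $c\in U$ with $Q(c)=i$. That vertex is not of type (U1), so the call returned a vertex of $U$ with value $i+1$, which is $c_{i+1}$. Hence our runs computed exactly the functions that Theorem 4 assigns to this line.

Part 1 of that theorem rules out a solution of type (CV1). For a solution of type (C1), Part 3 implies that $c_T\in U$. But no vertex has $Q(c)=T$, so $c_T$ was chosen outside $U$. This is a contradiction. ∎

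### 6.3 Hardness of the promise problem

In the Sink-of-Verifiable-Line problem [AKV04, BPR15], we are given a string $x_0$, a length $T_0$ in binary, a successor circuit $S$, and a verifier circuit. The verifier is promised to accept $(x,i)$ exactly when $x=S^i(x_0)$, for all $i\le T_0$. The goal is to find $S^{T_0}(x_0)$.

**Theorem 14.** *For every rational $\delta\in(0,1]$, Sink-of-Verifiable-Line reduces in polynomial time to violation-free ConformalContraction with a continuous weight.*

*Proof.* Choose the least $d\ge1$ with $2^d\ge T_0$, and let $c_i$ encode $S^{\min(i,T_0)}(x_0)$. The two circuits implement the oracles of this line. We apply Theorem 4 with $m=2$. Evaluating the resulting map at any approximate fixed point yields $c_T$, which encodes the sink. ∎

Bitansky, Paneth and Rosen [BPR15] showed that Sink-of-Verifiable-Line has no polynomial-time algorithm, assuming subexponentially secure indistinguishability obfuscation and injective one-way functions. Under the same assumptions, no polynomial-time algorithm finds approximate fixed points of contractions for a given metric that is within a factor $1+\delta$ of the Euclidean one.

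## References

- [AKV04] T. Abbott, D. Kane, P. Valiant. On algorithms for Nash equilibria. Manuscript, 2004.
- [Ben89] C. H. Bennett. Time/space trade-offs for reversible computation. *SIAM J. Comput.*, 1989.
- [BFHS26] E. Batziou, J. Fearnley, A. Hollender, R. Savani. No polynomial-time algorithm for Tarski fixed points unless cryptographic assumptions fail. arXiv:2611.27977.
- [BPR15] N. Bitansky, O. Paneth, A. Rosen. On the cryptographic hardness of finding a Nash equilibrium. FOCS 2015.
- [Car76] J. Caristi. Fixed point theorems for mappings satisfying inwardness conditions. *Trans. AMS*, 1976.
- [CD26] F. Chen, C. Daskalakis. Computing fixed points of $\ell_1$-contractions in polynomial time. arXiv:2612.23939.
- [CLY24] X. Chen, Y. Li, M. Yannakakis. Computing a fixed point of contraction maps in polynomial queries. STOC 2024.
- [DFZ26] C. Daskalakis, G. Farina, B. H. Zhang. Polynomial-time computation of $\ell_p$-contraction fixed points for even $p$. arXiv:2607.23863.
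- [DP11] C. Daskalakis, C. Papadimitriou. Continuous local search. SODA 2011.
- [DS13] D. Del Vecchio, J.-J. Slotine. A contraction theory approach to singularly perturbed systems. *IEEE Trans. Automat. Control*, 2013.
- [DTZ18] C. Daskalakis, C. Tzamos, M. Zampetakis. A converse to Banach's fixed point theorem and its CLS-completeness. STOC 2018.
- [EPRY20] K. Etessami, C. Papadimitriou, A. Rubinstein, M. Yannakakis. Tarski's theorem, supermodular games, and the complexity of equilibria. ITCS 2020.
- [Fea26] J. Fearnley. How OpenAI solved the $L_\infty$-norm contraction problem in polynomial time. arXiv:2612.02217.
- [FGMS20] J. Fearnley, S. Gordon, R. Mehta, R. Savani. Unique end of potential line. *J. Comput. Syst. Sci.*, 2020.
- [FK26] C. Fan, J. Kim. Polynomial-time fixed-point computation in every fixed $\ell_p$ norm. arXiv:2612.20066.
- [GK73] K. Goebel, W. A. Kirk. A fixed point theorem for transformations whose iterates have uniform Lipschitz constant. *Studia Math.*, 1973.
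- [HKS99] Z. Huang, L. Khachiyan, K. Sikorski. Approximating fixed points of weakly contracting mappings. *J. Complexity*, 1999.
- [HLSW25] S. Haslebacher, J. Lill, P. Schnider, S. Weber. Query-efficient fixpoints of $\ell_p$-contractions. FOCS 2025.
- [HPV89] M. Hirsch, C. Papadimitriou, S. Vavasis. Exponential lower bounds for finding Brouwer fixed points. *J. Complexity*, 1989.
- [HY17] P. Hubáček, E. Yogev. Hardness of continuous local search: query complexity and cryptographic lower bounds. SODA 2017.
- [LS98] W. Lohmiller, J.-J. Slotine. On contraction analysis for non-linear systems. *Automatica*, 1998.
- [Ope26] OpenAI. Strongly polynomial linear programming. Manuscript, November 2026.
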